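\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Pop}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Conditioned products of random matrices]{A short proof of the conditioned limit theorems for products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of i.i.d.\ invertible matrices with zero
Lyapunov exponent, and let $\tau_v$ be the entrance time of $G_nv$ into the unit
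ball. Grama, Le Page and Peign\'e showed that $\Pb(\tau_v>n)$ is equivalent to a
harmonic function of $v$ divided by $\sqrt n$, and that, given $\tau_v>n$, the
rescaled variable $\log\Vert G_nv\Vert$ has a Rayleigh limit. We derive these
results, under the same hypotheses, from a single approximate Wald identity. A
fixed negative parameter in this identity bounds the overshoot, a small negative
parameter gives the tail of $\tau_v$, and a small imaginary parameter gives the
limit law. No coupling, invariance principle or operator perturbation theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $g_1,g_2,\dots$ be independent random elements of $\G=GL(d,\R)$ with common
law $\bmu$, and put $G_0=I$, $G_n=g_n\cdots g_1$. For a vector $v\in\R^d$ of
Euclidean norm $\Vert v\Vert>1$, let
\[
\tau_v=\inf\{n\geq1:\Vert G_nv\Vert\leq1\}.
\]
Grama, Le Page and Peign\'e \cite{GLP} found the asymptotic of $\Pb(\tau_v>n)$ and
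the limit law of $\log\Vert G_nv\Vert/\sqrt n$ on this event. Their theorems are
the starting point of later work on conditioned walks on linear groups, such as
\cite{GQX}. The aim of this paper is to give them a short proof.

We keep the hypotheses of \cite{GLP}. Write $N(g)=\max\{\Vert g\Vert,\Vert g^{-1}\Vert\}\geq 1$,
and let $\Gamma_{\bmu}$ be the closed semigroup generated by the support of $\bmu$.

\medskip\noindent\textbf{P1 (Exponential moment).}
\textit{$\int N(g)^{\delta_0}\bmu(dg)<\infty$ for some $\delta_0>0$.}

\medskip\noindent\textbf{P2 (Strong irreducibility).}
\textit{$\Gamma_{\bmu}$ preserves no finite union of proper non-zero subspaces of $\R^d$.}

\medskip\noindent\textbf{P3 (Contraction).}
\textit{Some matrix of rank one is a limit of matrices $g/\Vert g\Vert$ with $g\in\Gamma_{\bmu}$.}

\medskip
Let $\X$ be the projective space of $\R^d$. The direction of $v\neq0$ is written
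$\overline v$, and we set
\[
g\cdot\overline v=\overline{gv},\qquad
\rho(g,\overline v)=\log\frac{\Vert gv\Vert}{\Vert v\Vert},\qquad
\dist(\overline u,\overline v)=\frac{\Vert u\wedge v\Vert}{\Vert u\Vert\,\Vert v\Vert}\leq 1.
\]
Under \textbf{P1--P3} there is a unique $\bmu$-stationary probability $\bnu$ on
$\X$; see \cite{BL}.

\medskip\noindent\textbf{P4 (Zero Lyapunov exponent).}
\textit{$\iint\rho(g,x)\,\bmu(dg)\bnu(dx)=0$.}

\medskip\noindent\textbf{P5.}
\textit{For some $\delta>0$, the number $p=\inf_{x\in\X}\bmu(g:\rho(g,x)>\delta)$ is positive.}

\medskip
Under \textbf{P1--P5}, the results of \cite{GLP} say that there are a constant
$\sigma>0$ and a positive harmonic function $V$ such that, for $\Vert v\Vert>1$ and $t\geq0$,
\begin{equation}\label{intro}
\Pb(\tau_v>n)\sim\frac{2V(v)}{\sigma\sqrt{2\pi n}},\qquad
\Pb\Big(\frac{\log\Vert G_nv\Vert}{\sigma\sqrt n}\leq t\,\Big|\,\tau_v>n\Big)\to1-e^{-t^2/2}.
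\end{equation}

The proof in \cite{GLP} adapts the method of Denisov and Wachtel \cite{DW15}. It
studies perturbed transition operators on a weighted Banach space, and constructs
$V$ by a recursion over the time scales $n^{(1-\varepsilon)^j}$. It then stops the
walk at height $n^{1/2-\varepsilon}$ and couples the rest of the path with a
Brownian motion, using the strong approximation theorem of \cite{GLP14}. Grama,
Lauvergnat and Le Page \cite{GLL} extended this scheme to Markov walks with a
spectral gap. In other models, the strong approximation has been replaced by the
functional central limit theorem: see Denisov, Sakhanenko and Wachtel \cite{DSW}
for independent increments, Denisov and Zhang \cite{DZ} for Markov chains in cones,
and the recent notes \cite{DW26}. All these proofs transfer estimates from killed
Brownian motion to the walk.

We make no such transfer. Two Poisson equations give a martingale $M_n$ within a
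bounded distance of $\log\Vert G_nv\Vert$, and a bounded function $q$, such that
\[
e^{\theta M_n-n\sigma^2\theta^2/2}\big(1+\theta^2q(G_n\cdot\overline v)\big)
\]
is a martingale up to a relative error $O(|\theta|^3)$ at each step. We stop this
process at the exit time and use it three times.
\begin{enumerate}
\item A fixed $\theta<0$ gives an exponential moment for the overshoot, uniformly
in the starting point. This yields the function $V$.
\item Letting $\theta\uparrow0$ gives the Laplace transform of the exit time to
first order, and hence its tail.
\item For $\theta$ imaginary of order $n^{-1/2}$, the imaginary part gives the
sine transform of the conditioned law, which determines the limit.
\end{enumerate}
Apart from textbook probability, we quote two results: Le Page's contraction
estimate (Proposition \ref{LePage}), on which \cite{GLP} also rests, and Karamata's
Tauberian theorem. No statement proved in \cite{GLP} or \cite{GLP14} is used.

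Several of the ingredients are classical. The martingale $M_n$ comes from Gordin's
method \cite{Gordin}, as in \cite{GLP}, and $q$ is a corrector in the sense of the
perturbed test function method \cite{PSV}. The stopped identity goes back to Wald
\cite{Wald}, and to Miller \cite{Miller} for walks driven by a Markov chain. The
idea of step (2) is that of Novikov \cite{Novikov}, who used a Tauberian theorem to
relate the tail of the quadratic characteristic of a martingale to the mean of its
terminal value; see also \cite{ELY}. Step (1) supplies the integrability that this
idea requires. It is a drift argument, akin to the use of superharmonic functions in
\cite{DZ}. Step (3) is a Fourier form of the reflection principle, whose use for
non-symmetric walks with independent increments is explained in
\cite[Section 3]{DW26}. Our argument is one-dimensional and relies on the
exponential moment \textbf{P1}; it does not replace \cite{GLL} or \cite{DZ} in
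their more general settings.

Finally, some notation. The letter $c$ stands for positive constants which depend
only on $\bmu$ and may change from line to line. The constants implicit in
$O(\cdot)$ also depend only on $\bmu$, except in Section \ref{secRayleigh}. We write
$\E(Y;A)=\E(Y1_A)$ and $\F_n=\sigma(g_1,\dots,g_n)$. Hypotheses \textbf{P1--P5} are in
force throughout.

\section{Main results}

For a starting direction $x\in\X$ and a starting level $y>0$, put
\[
X_n=G_n\cdot x,\qquad S_n=\sum_{k=1}^n\rho(g_k,X_{k-1}),\qquad
\tau=\tau_y=\inf\{n\geq1:y+S_n\leq0\}.
\]
The subscript in $\Pb_x$ and $\E_x$ records the starting direction. The chain
$(X_n)$ has transition operator $\Pop f(x)=\int f(g\cdot x)\bmu(dg)$. The asymptotic variance
\[
\sigma^2=\lim_{n\to\infty}\frac1n\,\E_xS_n^2
\]
exists, is positive and does not depend on $x$ (Lemma \ref{variance}).

The following three statements are Theorems 2.2, 2.3 and 2.4 of \cite{GLP}. The
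upper bound $y+c$ in the first one sharpens the bound $c(1+y)$ given there.

\begin{theorem}\label{thV}
For all $x\in\X$ and $y>0$, the limit
\[
V(x,y)=\lim_{n\to\infty}\E_x(y+S_n;\,\tau_y>n)
\]
exists and has the following properties.

\noindent 1. It is strictly positive and non-decreasing in $y$. There are constants
$a$ and $c$ such that $y-a\leq V(x,y)\leq y+c$. In particular $V(x,y)/y\to1$ as $y\to\infty$.

\noindent 2. It is harmonic for the killed walk:
$\E_x\big(V(X_1,y+S_1);\,\tau_y>1\big)=V(x,y)$.
\end{theorem}

\begin{theorem}\label{thTau}
For all $x\in\X$ and $y>0$,
\[
\Pb_x(\tau_y>n)\sim\frac{2V(x,y)}{\sigma\sqrt{2\pi n}}\quad\text{as }n\to\infty,
\]
and $\sqrt n\,\Pb_x(\tau_y>n)\leq c(1+y)$ for every $n\geq1$.
\end{theorem}

\begin{theorem}\label{thRayleigh}
For all $x\in\X$, $y>0$ and $t\geq0$,
\[
\lim_{n\to\infty}\Pb_x\Big(\frac{y+S_n}{\sigma\sqrt n}\leq t\,\Big|\,\tau_y>n\Big)=1-e^{-t^2/2}.
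\]
\end{theorem}

With $x=\overline v$ and $y=\log\Vert v\Vert$ we have $y+S_n=\log\Vert G_nv\Vert$,
which gives \eqref{intro}. In \cite{GLP} the chain lives on $\G\times\X$. Its state
$(g,x)$ enters the future of the walk only through $g\cdot x$, so the statements of
\cite{GLP} are those above, with harmonic function $((g,x),y)\mapsto V(g\cdot x,y)$.

\section{Contraction and Poisson equations}

The following estimate is Theorem 1 of Le Page \cite{LePage}; see also
\cite[Part A, Chapter V]{BL}.

\begin{proposition}\label{LePage}
Under \textbf{P1--P3} there exist $\alpha,r\in(0,1)$ such that, for all $n\geq0$ and $x,x'\in\X$,
\[
\E\big(\dist(G_n\cdot x,G_n\cdot x')^\alpha\big)\leq c\,r^n\dist(x,x')^\alpha .
\]
\end{proposition}

By Jensen's inequality we may decrease $\alpha$, at the cost of changing $r$. We
assume that $8\alpha\leq\delta_0$.

\begin{lemma}\label{Poisson}
There are continuous functions $h,q:\X\to\R$ and a number $\sigma\geq0$ such that
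$\xi(g,x)=\rho(g,x)+h(g\cdot x)-h(x)$ satisfies, for every $x\in\X$,
\begin{equation}\label{moments}
\int\xi(g,x)\bmu(dg)=0,\qquad
\int\xi(g,x)^2\bmu(dg)=\sigma^2+2\big(q(x)-\Pop q(x)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Hol$ be the Banach algebra of real $\alpha$-H\"older functions on $\X$, with
norm $\Vert f\Vert_\Hol=\Vert f\Vert_\infty+[f]$, where $[f]$ is the H\"older
constant. Suppose that $f\in\Hol$ and $\bnu(f)=0$. Then $\bnu(\Pop^nf)=0$, so
Proposition \ref{LePage} gives $\Vert\Pop^nf\Vert_\infty\leq[\Pop^nf]\leq cr^n[f]$.
Hence $\widehat f=\sum_{n\geq0}\Pop^nf$ belongs to $\Hol$ and solves $\widehat f-\Pop\widehat f=f$.

Two directions $x,x'$ have unit representatives $u,u'$ with
$\Vert u-u'\Vert\leq\sqrt2\dist(x,x')$. Since $\Vert gu\Vert$ and $\Vert gu'\Vert$ lie
between $N(g)^{-1}$ and $N(g)$, we have $|\rho(g,x)|\leq\log N(g)$ and
\begin{align*}
|\rho(g,x)-\rho(g,x')|&\leq\sqrt2\,N(g)^2\dist(x,x'),\\
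\dist(g\cdot x,g\cdot x')&\leq N(g)^4\dist(x,x').
\end{align*}
Interpolating between the two bounds on $\rho$, and using $\log N\leq cN^\alpha$, we get
$\Vert\rho(g,\cdot)\Vert_\Hol\leq cN(g)^{4\alpha}$. By \textbf{P1} and \textbf{P4},
the function $f_1=\int\rho(g,\cdot)\bmu(dg)$ lies in $\Hol$ and $\bnu(f_1)=0$. The
choice $h=\widehat{f_1}$ gives the first identity.

The bound on $\dist(g\cdot x,g\cdot x')$ now shows that
$\Vert\xi(g,\cdot)\Vert_\Hol\leq cN(g)^{4\alpha}$, and so
$\Vert\xi(g,\cdot)^2\Vert_\Hol\leq cN(g)^{8\alpha}$. Thus
$f_2=\int\xi(g,\cdot)^2\bmu(dg)$ lies in $\Hol$. Take $\sigma^2=\bnu(f_2)$ and
$q=\widehat{f_3}$, where $f_3=(f_2-\sigma^2)/2$.
\end{proof}

\section{Martingale approximation and Wald's identity}

Put $a=2\Vert h\Vert_\infty$ and
\[
M_n=y+S_n+h(X_n),\qquad n\geq0.
\]
Since $M_{n+1}-M_n=\xi(g_{n+1},X_n)$, this is a martingale. Note that
\begin{equation}\label{sides}
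M_k\geq-a/2\ \text{ on }\{\tau>k\},\qquad M_\tau\leq a/2\ \text{ on }\{\tau<\infty\}.
\end{equation}
Fix an integer $\ell$ with $\ell\delta>a$, and let $B$ be the event that
$S_k-S_{k-1}>\delta$ for all $1\leq k\leq\ell$. By \textbf{P5} and successive
conditioning, $\Pb_x(B)\geq p^\ell$ for every $x$.

\begin{lemma}\label{variance}
The number $\sigma$ of Lemma \ref{Poisson} is positive, and $n^{-1}\E_xS_n^2\to\sigma^2$.
\end{lemma}

\begin{proof}
By \eqref{moments}, $\E_x(M_n-M_0)^2=n\sigma^2+2(q(x)-\Pop^nq(x))$. The limit follows
because $|M_n-M_0-S_n|\leq a$. On $B$ we have $M_\ell-M_0>\ell\delta-a$. Taking $n=\ell$
and integrating against $\bnu$ gives $\ell\sigma^2\geq p^\ell(\ell\delta-a)^2>0$.
\end{proof}

Fix $\theta_0\in(0,\delta_0/2]$ with $\theta_0^2\Vert q\Vert_\infty\leq1/2$. For $\theta$
real or purely imaginary, with $|\theta|\leq\theta_0$, set
\[
U_n=e^{\theta M_n}\big(1+\theta^2q(X_n)\big),\qquad s=\frac{\sigma^2\theta^2}{2}\in\R .
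\]
The factor $1+\theta^2q$ takes its values in $[1/2,3/2]$, and $U_n$ is integrable by
\textbf{P1}. If $\operatorname{Re}\theta\leq0$, then \eqref{sides} gives
\begin{equation}\label{Ubounded}
|U_k|\leq c\quad\text{on }\{\tau>k\}.
\end{equation}
All that follows is deduced from the next lemma.

\begin{lemma}\label{Wald}
For such $\theta$ and all $k\geq0$,
\begin{equation}\label{onestep}
\E_x(U_{k+1}\,|\,\F_k)=e^sU_k+O\big(|\theta|^3|U_k|\big).
\end{equation}
If moreover $\operatorname{Re}\theta\leq0$, then for all $n\geq1$,
\begin{equation}\label{stopped}
\E_x\big(e^{-s(\tau\wedge n)}U_{\tau\wedge n}\big)
=U_0+O\Big(|\theta|^3\sum_{k=0}^{n-1}e^{-sk}\,\Pb_x(\tau>k)\Big).
\end{equation}
\end{lemma}

\begin{proof}
As $|\xi(g,x)|\leq a+\log N(g)$, the integral of $(1+|\xi|)^3e^{\theta_0|\xi|}$ against
$\bmu$ is bounded uniformly in $x$. Taylor's formula and \eqref{moments} give
\begin{align*}
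\int e^{\theta\xi(g,x)}\big(1+\theta^2q(g\cdot x)\big)\bmu(dg)
&=1+\theta^2\Big(\frac12\int\xi(g,x)^2\bmu(dg)+\Pop q(x)\Big)+O(|\theta|^3)\\
&=1+s+\theta^2q(x)+O(|\theta|^3)\\
&=e^s\big(1+\theta^2q(x)\big)+O(|\theta|^3).
\end{align*}
Evaluate this at $X_k$ and multiply by $e^{\theta M_k}$ to obtain \eqref{onestep}.
Next, every integrable adapted sequence $(W_k)$ satisfies
\begin{equation}\label{telescope}
\E_xW_{\tau\wedge n}=\E_xW_0+\sum_{k=0}^{n-1}\E_x\big(\E_x(W_{k+1}\,|\,\F_k)-W_k;\,\tau>k\big).
\end{equation}
With $W_k=e^{-sk}U_k$, the bounds \eqref{onestep} and \eqref{Ubounded} give \eqref{stopped}.
\end{proof}

\begin{remark}\rm
Iterating \eqref{onestep} with $\theta=it/\sqrt n$ gives
$\E_xe^{itS_n/\sqrt n}\to e^{-\sigma^2t^2/2}$. So $\sigma$ is also the constant of the
central limit theorem for $S_n$, as in \cite{GLP}.
\end{remark}

\section{Existence of the harmonic function}

We first bound the overshoot, uniformly in the starting point.

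\begin{lemma}\label{overshoot}
There is $\beta\in(0,\theta_0]$ such that $\E_x\big(e^{\beta|M_\tau|};\,\tau<\infty\big)\leq c$
for all $x\in\X$ and $y>0$.
\end{lemma}

\begin{proof}
Since $\sigma>0$, by \eqref{onestep} we can fix a small $\beta>0$ and then $\eta>0$
such that, for $\theta=-\beta$, the positive sequence $(U_k)$ satisfies
$\E_x(U_{k+1}|\F_k)\geq(1+\eta)U_k$. Let $n\geq1$ and $T=\tau\wedge n$. By \eqref{telescope},
\begin{equation}\label{drift}
\eta\sum_{k=0}^{n-1}\E_x(U_k;\,\tau>k)\leq\E_xU_T<\infty.
\end{equation}
On the other hand, $U_T\leq cN(g_T)^\beta U_{T-1}$, and $U_{T-1}\leq c$ by
\eqref{Ubounded}, because $\tau>T-1$. Let $A\geq1$. Distinguishing the cases
$N(g_T)\leq A$ and $N(g_T)>A$, we obtain
\[
U_T\leq cA^\beta+c\sum_{k=0}^{n-1}1_{\{\tau>k\}}U_k\,N(g_{k+1})^\beta1_{\{N(g_{k+1})>A\}} .
\]
As $g_{k+1}$ is independent of $\F_k$, taking expectations and using \eqref{drift} gives
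\[
\E_xU_T\leq cA^\beta+\frac c\eta\Big(\int_{\{N>A\}}N^\beta\,d\bmu\Big)\E_xU_T .
\]
By \textbf{P1}, we can fix $A$ so that the coefficient of $\E_xU_T$ on the right is at
most $1/2$. Then $\E_x(U_\tau;\tau\leq n)\leq\E_xU_T\leq c$. Let $n\to\infty$, and note
that $e^{\beta|M_\tau|}\leq cU_\tau$ by \eqref{sides}.
\end{proof}

For $\lambda>0$ and $s=\sigma^2\lambda^2/2$, define
\begin{equation}\label{defL}
L(\lambda)=1-\E_x(e^{-s\tau};\,\tau<\infty)=(1-e^{-s})\sum_{k\geq0}e^{-sk}\,\Pb_x(\tau>k).
\end{equation}

\begin{lemma}\label{Laplace}
For all $x\in\X$ and $y>0$, the time $\tau$ is almost surely finite,
\[
L(\lambda)\leq c\lambda(1+y)\ \text{ for }0<\lambda\leq\beta/2,
\qquad\text{and}\qquad
\lim_{\lambda\downarrow0}\frac{L(\lambda)}\lambda=M_0-\E_xM_\tau .
\]
\end{lemma}

\begin{proof}
Take $\theta=-\lambda$ in \eqref{stopped} and let $n\to\infty$. The contribution of
$\{\tau>n\}$ vanishes by \eqref{Ubounded}, and that of $\{\tau\leq n\}$ converges
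monotonically. In view of \eqref{defL},
\[
\E_x(e^{-s\tau}U_\tau;\,\tau<\infty)=U_0+O\big(\lambda L(\lambda)\big).
\]
Here $U_0=e^{-\lambda M_0}+O(\lambda^2)$ and, as $\lambda\leq\beta/2$,
$U_\tau=1-\lambda M_\tau+O(\lambda^2e^{\beta|M_\tau|})$. Lemma \ref{overshoot} therefore gives
\begin{equation}\label{expansion}
L(\lambda)=1-e^{-\lambda M_0}-\lambda\,\E_x(e^{-s\tau}M_\tau;\,\tau<\infty)
+O\big(\lambda^2+\lambda L(\lambda)\big).
\end{equation}
We have $1-e^{-\lambda M_0}\leq\lambda(y+a)$, the expectation is bounded by Lemma
\ref{overshoot}, and $L(\lambda)\leq1$. Hence $L(\lambda)\leq c\lambda(1+y)$. In particular
$\Pb_x(\tau=\infty)\leq L(\lambda)\to0$ as $\lambda\downarrow0$. To get the limit, divide
\eqref{expansion} by $\lambda$ and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thV}]
Let $V_n(x,y)=\E_x(y+S_n;\,\tau_y>n)$. Since $\E_xM_{\tau\wedge n}=M_0$,
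\[
V_n(x,y)=M_0-\E_x(M_\tau;\,\tau\leq n)-\E_x(h(X_n);\,\tau>n).
\]
By Lemmas \ref{overshoot} and \ref{Laplace}, we have $0\leq V_n(x,y)\leq y+c$, and
$V_n(x,y)$ converges to
\begin{equation}\label{formulaV}
V(x,y)=M_0-\E_xM_\tau .
\end{equation}
Thus $0\leq V(x,y)\leq y+c$, and \eqref{sides} gives $V(x,y)\geq y-a$. The variable
$(y+S_n)1_{\{\tau_y>n\}}$ is non-decreasing in $y$, and hence so is $V$.

By the Markov property, $V_{n+1}(x,y)=\E_x(V_n(X_1,y+S_1);\,\tau_y>1)$. Harmonicity
follows by dominated convergence. Finally, on the event $B$ we have $\tau_y>\ell$ and
$y+S_\ell>\ell\delta$. Using harmonicity $\ell$ times, we get
\[
V(x,y)=\E_x\big(V(X_\ell,y+S_\ell);\,\tau_y>\ell\big)\geq p^\ell(\ell\delta-a)>0.\qedhere
\]
\end{proof}

\section{Tauberian argument and proof of Theorem \ref{thTau}}

We use Karamata's theorem in the following form \cite[Section XIII.5, Theorem 5]{Feller}.
\textit{If $(b_k)$ is a non-increasing sequence of non-negative numbers and
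$\sum_ke^{-sk}b_k\sim Ks^{-1/2}$ as $s\downarrow0$, with $K>0$, then $b_n\sim K/\sqrt{\pi n}$.}

Put $\lambda=\sqrt{2s}/\sigma$. By \eqref{defL}, Lemma \ref{Laplace} and \eqref{formulaV},
\[
\sum_{k\geq0}e^{-sk}\,\Pb_x(\tau>k)=\frac{L(\lambda)}{1-e^{-s}}
\sim\frac{\sqrt2\,V(x,y)}{\sigma\sqrt s}\qquad\text{as }s\downarrow0 .
\]
Since $V(x,y)>0$, the first assertion of Theorem \ref{thTau} follows.

For the second, take $s=1/n$. If $n\geq8/(\sigma\beta)^2$, then $\lambda\leq\beta/2$, and
Lemma \ref{Laplace} gives
\[
(1-e^{-1})\,\Pb_x(\tau>n)\leq L(\lambda)\leq\frac{c(1+y)}{\sqrt n}.
\]
For the remaining values of $n$ it suffices to enlarge $c$. \qed

\section{Proof of Theorem \ref{thRayleigh}}\label{secRayleigh}

Fix $x\in\X$ and $y>0$. Let $m_n$ be the law of $(y+S_n)/(\sigma\sqrt n)$ given
$\tau>n$, and let $m^+(dz)=ze^{-z^2/2}1_{\{z>0\}}dz$ be the Rayleigh law. We have to
show that $m_n\to m^+$ weakly.

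\begin{lemma}\label{sine}
For every $u>0$,
\[
\lim_{n\to\infty}\int\sin(uz)\,m_n(dz)=\sqrt{\frac\pi2}\;ue^{-u^2/2}=\int\sin(uz)\,m^+(dz).
\]
\end{lemma}

\begin{proof}
The second equality is an integration by parts. For the first, let $n$ be large and
apply \eqref{stopped} with $\theta=it$, where $t=u/(\sigma\sqrt n)$, so that
$s=-u^2/(2n)$. The implicit constants may now depend on $u$ and $y$. For $k\leq n$ we have
$e^{-sk}\leq e^{u^2/2}$ and $U_k=e^{itM_k}+O(1/n)$. By Theorem \ref{thTau},
$\sum_{k<n}\Pb_x(\tau>k)=O(\sqrt n)$, so the error in \eqref{stopped} is $O(1/n)$.
Taking imaginary parts and dividing by $t$, we find
\begin{multline*}
e^{u^2/2}\,\E_x\Big(\frac{\sin(tM_n)}t;\,\tau>n\Big)\\
=\frac{\sin(tM_0)}t-\E_x\Big(e^{u^2\tau/(2n)}\,\frac{\sin(tM_\tau)}t;\,\tau\leq n\Big)+O(n^{-1/2}).
\end{multline*}
The last integrand is dominated by $e^{u^2/2}|M_\tau|$ and tends to $M_\tau$ almost
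surely. Hence the right side tends to $M_0-\E_xM_\tau=V(x,y)$. Replacing $M_n$ by
$y+S_n$ changes the expectation on the left by at most $a\,\Pb_x(\tau>n)\to0$. Therefore
\[
\int\sin(uz)\,m_n(dz)=\frac{t}{\Pb_x(\tau>n)}\big(V(x,y)e^{-u^2/2}+o(1)\big).
\]
By Theorem \ref{thTau}, $t/\Pb_x(\tau>n)\to u\sqrt{\pi/2}\,/V(x,y)$.
\end{proof}

The law $m_n$ is carried by $(0,\infty)$, and its mean
$V_n(x,y)/(\sigma\sqrt n\,\Pb_x(\tau>n))$ is bounded in $n$ by Theorems \ref{thV} and
\ref{thTau}. So $(m_n)$ is tight. Let $m$ be a subsequential limit; it is a probability
on $[0,\infty)$. By Lemma \ref{sine}, the finite signed measures
\[
m(dz)-m(-dz)\qquad\text{and}\qquad m^+(dz)-m^+(-dz)
\]
have the same Fourier transform, and so they are equal. Restricting them to
$(0,\infty)$ shows that $m=m^+$ on this half-line. As $m^+((0,\infty))=1$, no mass is left
for the origin, and $m=m^+$. Thus $m_n\to m^+$, which proves Theorem \ref{thRayleigh}. \qed

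\end{document}
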